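\documentclass[12pt]{amsart}
\usepackage{mathrsfs}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ex}{\mathrm{Ex}^{\infty}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title[Long Godement resolutions]{Sheaves of combinatorial spectra and long Godement resolutions}
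\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every small site, sheaves of Kan's combinatorial spectra, and also simplicial sheaves, form a right Cartan-Eilenberg category with respect to naive homotopy equivalences and local equivalences. This removes all the assumptions on the site from a theorem of Chen, Kriz and Pultr. The local objects come from a transfinite Godement resolution, which converges at every uncountable strong limit cardinal exceeding the size of the data. No smaller ordinal works for all such data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sheaves of spectra and their resolutions}
Generalized sheaf cohomology calls for a point set category of spectra in which the sheaf condition makes sense and sheafification is well behaved. Kan's combinatorial spectra \cite{kan} form such a category, and K.S.~Brown \cite{ksb} built a sheaf theory on them. To derive a functor in this theory, for example a direct image, one needs resolutions.

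The classical way to obtain them is due to Godement \cite{godement}: embed a sheaf into the product of the skyscraper sheaves of its stalks, and repeat. The cosimplicial form of this construction, applied to spectra by Thomason \cite{thomason}, is explicit and functorial. It has two limitations. The site must have enough points, and in the absence of a finiteness hypothesis the result need not be locally equivalent to the original sheaf. Fibrant replacement by the small object argument, as in \cite{jardine}, is free of these limitations, but it does not express a sheaf in terms of skyscrapers. The purpose of this paper is to give a Godement resolution which works on every site.

\subsection{Cartan-Eilenberg structures}
The role of a resolution is captured by the following notion of Guill\'en, Navarro, Pascual and Roig, which we use in the same form as \cite{ckp}.

\vspace{3mm}
\noindent
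{\bf Definition} \cite{guillen}:
Consider a category with a class of {\em strong equivalences} contained in a class of {\em weak equivalences}, and suppose that its localization at the strong equivalences, the {\em strong homotopy category}, exists. Write $[?,?]$ for morphisms in that localization. An object $Z$ is {\em local} if $[?,Z]$ takes weak equivalences to bijections. The category is {\em right Cartan-Eilenberg} with respect to a given class of local objects if every object has a weak equivalence to a member of the class.

\vspace{3mm}
In this situation, every functor which inverts strong equivalences has a right derived functor. It is therefore desirable to have few strong equivalences. Chen, Kriz and Pultr \cite[Section 4]{ckp} took them to be the naive homotopy equivalences, defined by a cylinder. They proved that simplicial sheaves and sheaves of combinatorial spectra are right Cartan-Eilenberg with respect to these, local equivalences, and cosimplicial Godement resolutions. Their site is small and has enough points (their Assumption (A1)), satisfies two conditions on representable sheaves (Assumptions (A2) and (A3)), and has finite cohomological dimension. One is led to ask:
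{\em Does this Cartan-Eilenberg structure exist on an arbitrary site, and can its local objects still be built from skyscraper sheaves?}

We show that both answers are positive, provided that the construction is continued transfinitely. If the site does not have enough points, we use Barr's Boolean cover in place of the set of points. To a sheaf $\sF$ we attach a functorial tower $\sR^\xi(\sF)$ under $\sF$, indexed by the ordinals. Each step corrects the stalks of the previous one, and is a pullback of a product of skyscraper Kan fibrations. We call an object obtained by $\alpha$ steps of the latter kind a {\em Godement sheaf of length $\alpha$}. Our results, which hold both for simplicial sets and for combinatorial spectra, are as follows.

\begin{enumerate}
\item The morphism $\sF\to\sR^\lambda(\sF)$ is a local equivalence whenever $\lambda$ is an uncountable strong limit cardinal greater than the sizes of the site and of $\sF$ (Theorem \ref{tconv}).
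\item On every small site, the category of sheaves is right Cartan-Eilenberg with respect to naive homotopy equivalences, local equivalences and Godement sheaves (Theorem \ref{tce}).
\item For every infinite ordinal $\alpha$, there are a site satisfying (A1), (A2), (A3) and a sheaf on it, both of size $|\alpha|$, such that the sheaf is not even a homotopy retract of a Godement sheaf of length $\leq\alpha$ (Theorem \ref{tsharp}).
\end{enumerate}

By (3), the cardinal $\lambda$ in (1) is the least ordinal which works for all data of size $<\lambda$. It also follows that the theorem of \cite{ckp}, with cosimplicial resolutions as the local objects, becomes false if one simply omits finite cohomological dimension.

\subsection{Comparison with previous work}
The closest results are those of \cite{ckp}, and of Rodr\'{\i}guez Gonz\'alez and Roig \cite{rg}, who give equivalent conditions for the cosimplicial Godement resolution to be a resolution. That Postnikov towers of sheaves can fail to converge was shown by Morel and Voevodsky \cite[Section 2, Example 1.30]{mv}, using an infinite product of copies of $\Z/2$. We use such groups in (3). For unbounded complexes, the failure of several explicit resolutions is studied in \cite{hpsv}.

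Our factorization also gives a Quillen model structure. For simplicial sheaves, this is the structure of Joyal and Jardine \cite{jardine,jbool}, and for combinatorial spectra over a point it is Brown's \cite{ksb}. Beke \cite{beke} has a general method for passing from a model structure to one on sheaves. What our construction adds is a description of the fibrations as the retracts of Godement towers, that is, a Postnikov presentation in the sense of Hess \cite{hess}.

The idea of prolonging a completion transfinitely until it reaches a localization is due to Dror and Dwyer \cite{dd}, who did this for homology localizations of spaces. Yanovski \cite{yanovski} proves a general convergence theorem for a construction in the opposite direction, and notes that it does not cover theirs. Our convergence proof is an ordinal rank argument. It uses Jardine's techniques of Boolean localization and bounded subobjects \cite{jardine,jbool}, and the lifting criterion for local equivalences of Dugger and Isaksen \cite{di}.

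\vspace{3mm}
Section \ref{scomb} establishes the facts we need about cells and cylinders of combinatorial spectra. Section \ref{ssh} treats sheaves and Boolean covers. In Section \ref{sgod}, we construct the long resolution and prove (1) and (2). In Section \ref{scos}, we prove (3) and compare with the cosimplicial resolution.

\section{Combinatorial spectra}\label{scomb}

We mostly follow the notation of \cite{ckp}. Thus $T(n)$ is the set of $n$-simplices of a simplicial set $T$, the standard simplex, its boundary and its horns are $\Delta_n$, $\Delta_n^\circ$, $V_{n,i}$, and $I=\Delta_1$. For an order preserving map $\sigma:[q]\to[n]$, let $\Phi(\sigma):[q+1]\to[n+1]$ be its extension by $q+1\mapsto n+1$.

For a based simplicial set $T$, put
$$(\Omega T)(n)=\{x\in T(n+1)\mid d_{n+1}x=*,\ d_0d_1\cdots d_nx=*\},$$
with $\sigma$ acting as $\Phi(\sigma)$. (The condition on the last vertex is left implicit in \cite{ckp}.) The functor $\Omega$ is given by finite limits. Its left adjoint is Kan's suspension $\Sigma$. The $q$-simplices of $\Sigma T$ other than $*$ are the pairs $(y,j)$ with $*\neq y\in T(q-j)$ and $j\geq1$, thought of as $y$ joined with $j$ copies of a cone vertex. From this description, the unit $T\to\Omega\Sigma T$, $y\mapsto(y,1)$, is an isomorphism. Recall from \cite{kan} that $|\Sigma T|$ is naturally the reduced suspension of $|T|$, and that the natural map $\pi_n\Omega T\to\pi_{n+1}T$ is bijective for Kan complexes $T$.

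A {\em prespectrum} $P$ is a sequence of based simplicial sets $P_k$, $k\in\Z$, called its {\em levels}, with structure maps $P_k\to\Omega P_{k+1}$. Prespectra form a category $\sP$, with limits and colimits computed level-wise. A {\em weak equivalence} is a morphism inducing isomorphisms on the groups $\pi_mP=\colim_k\pi_{m+k}|P_k|$. The functor $P\mapsto P_k$ has a left adjoint $\Fr_k$, where $(\Fr_kT)_j$ is $\Sigma^{j-k}T$ for $j\geq k$ and $*$ for $j<k$.

A {\em combinatorial spectrum} $Z$ consists of based sets $Z(m)$, $m\in\Z$, with operators $d_i,s_i$, $i\geq0$, satisfying the simplicial identities, such that every element has only finitely many faces different from $*$. Its levels are
$$Z_k(n)=\{x\in Z(n-k)\mid d_ix=*\text{ for }i>n,\ d_0d_1\cdots d_nx=*\}.$$
We have $Z_k=\Omega Z_{k+1}$. Also $Z(m)=\bigcup_kZ_k(m+k)$, because $d_nx=*$ implies $d_0\cdots d_nx=*$. In this way we identify the category $\sS$ of combinatorial spectra ({\em spectra} for short) with the full subcategory of $\sP$ on the objects whose structure maps are isomorphisms. It is closed under limits and filtered colimits, and the inclusion has a left adjoint
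$$(Sp\,P)_k=\colim_j\Omega^jP_{k+j}.$$
A morphism of spectra is a {\em (trivial) Kan fibration} if it is one on each level.

\begin{lemma}\label{lsp}
The functor $Sp$ preserves injective morphisms, and $P\to Sp\,P$ is a weak equivalence for every prespectrum $P$.
\end{lemma}

\begin{proof}
The first claim is clear from the formula. Let $P^{(k)}$ agree with $P$ on levels $\leq k$, and be $\Sigma^{j-k}P_k$ on levels $j\geq k$. Since $\Omega\Sigma\cong Id$, the morphism $P^{(k)}\to Sp\,P^{(k)}$ is an isomorphism on levels $\geq k$. Now $P=\colim_kP^{(k)}$, and both $Sp$ and $\pi_*$ commute with filtered colimits.
\end{proof}

Call $x\in T(n)$ a {\em loop} if $n\geq1$ and $x\in(\Omega T)(n-1)$. We observe:
\begin{equation}\label{eloop}
\parbox{4.2in}{If $*\neq x\in T(n)$, $\sigma:[q]\to[n]$ is onto and $\sigma^*x$ is a loop, then $x$ is a loop and $\sigma=\Phi(\sigma')$ for a surjection $\sigma'$.}
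\end{equation}
Indeed, if $\sigma(q-1)=n$, then $d_q\sigma^*x$ is an iterated degeneracy of $x$, and so is not $*$. Hence $\sigma=\Phi(\sigma')$. For a section $\tau$ of $\sigma'$, the simplex $x=\Phi(\tau)^*\sigma^*x$ is then a loop.

We say that $P'$ is obtained from $P$ by {\em attaching a cell} $x\in P'_k(n)$ if $P\to P'$ is a pushout in $\sP$ of $\Fr_k\Delta^\circ_{n+}\to\Fr_k\Delta_{n+}$, and $x$ is the image of the top simplex.

\begin{lemma}\label{lcell}
(1) If $P'$ is obtained from a spectrum $P$ by attaching a cell which is not a loop, then $P'$ is a spectrum.

(2) Let $A\subsetneq Z$ be spectra, and choose $k$, $n$ and $x\in Z_k(n)\smallsetminus A_k(n)$ with $n$ minimal. Then $x$ is not a loop, its faces are in $A_k$, and attaching $x$ to $A$ gives a subspectrum of $Z$. Consequently, $A\to Z$ is a transfinite composition of attachments of cells which are not loops.
\end{lemma}

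\begin{proof}
(1) Let $x\in P'_k(n)$ be the cell. For $j<k$ we have $P'_j=P_j$. For $j\geq k$, the simplicial set $P'_j$ has exactly one non-degenerate simplex $x_j$ outside $P_j$, where $x_k=x$. The structure map sends $\sigma^*x_j$ to $\Phi(\sigma)^*x_{j+1}$ for surjective $\sigma$, so it is injective. A loop of $P'_{j+1}$ outside $P_{j+1}$ has the form $\sigma^*x_{j+1}$ with $\sigma$ onto. By \eqref{eloop}, $x_{j+1}$ is a loop, which forces $j\geq k$, and $\sigma=\Phi(\sigma')$. Thus the structure map is also onto.

(2) The faces of $x$ are in $A_k$ by minimality. If $x$ were a loop, it would lie in $Z_{k-1}(n-1)=A_{k-1}(n-1)\subseteq A_k(n)$. Let $A'$ be obtained by attaching $x$ to $A$. For $j\geq k$, the image of $x_j$ in $Z_j$ is not in $A_j$, since $A_k=\Omega^{j-k}A_j$, but its faces are. It is therefore non-degenerate, and $A'_j\to Z_j$ is injective by the Eilenberg-Zilber lemma. By (1), $A'$ is a spectrum. To get the last claim, iterate, taking unions at limit ordinals.
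\end{proof}

We next recall the cylinder of \cite{ckp}. For based simplicial sets $K$, $T$, there is a natural map
$$(\Sigma K)\wedge T\to\Sigma(K\wedge T),\qquad ((y,j),t)\mapsto((y,t'),j),$$
where $t'$ is the front face of $t$ of the same dimension as $y$. It is visibly associative and unital in $T$. By adjunction, it makes the based function complexes $F(T,P_k)$ into a prespectrum $F_p(T,P)$. The functor $F_p(T,?):\sP\to\sP$ has a left adjoint $T\cdot?$. Comparing right adjoints, we get
$$T\cdot\Fr_kK\cong\Fr_k(K\wedge T),\qquad T\cdot(T'\cdot P)\cong(T\wedge T')\cdot P.$$
For a spectrum $Z$, one puts $T\star Z=Sp(T\cdot Z)$. A {\em homotopy} of morphisms of spectra $Z\to Y$ is a morphism $I_+\star Z\to Y$, or equivalently a morphism of prespectra $Z\to F_p(I_+,Y)$.

\begin{lemma}\label{lcyl}
For a spectrum $Z$, we have $I_+\star Z=I_+\cdot Z$, and the morphism $Z\vee Z\to I_+\star Z$ given by the two ends is injective. The projection $I_+\star Z\to Z$ is a weak equivalence, and its composition with the inclusion of the $0$-end is homotopic to the identity of $I_+\star Z$, naturally in $Z$.
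\end{lemma}

\begin{proof}
Build $Z$ from $*$ as in Lemma \ref{lcell} (2). The functor $I_+\cdot?$ turns the attachment of a cell $x\in Z_k(n)$ into the attachment of $\Fr_k(\Delta_n\times I)_+$ along $\Fr_k(\Delta_n^\circ\times I)_+$. This amounts to attaching finitely many cells $(\sigma,t)$ with $\sigma$ onto. Such a cell projects to $\sigma^*x$, so it is not a loop by \eqref{eloop}. By Lemma \ref{lcell} (1) and induction, $I_+\cdot Z$ is a spectrum.

For $K\subseteq I$, the same filtration exhibits $K_+\cdot Z\to I_+\cdot Z$ as a transfinite composition of pushouts of the morphisms
$$\Fr_k(\Delta_n^\circ\times I\cup\Delta_n\times K)_+\to\Fr_k(\Delta_n\times I)_+.$$
Hence it is injective, and for $K=\{0\}$ it is a level-wise weak equivalence. Finally, $\min:I\times I\to I$ gives the homotopy
$$I_+\star(I_+\star Z)\cong(I\times I)_+\cdot Z\to I_+\cdot Z.\qedhere$$
\end{proof}

\section{Sheaves}\label{ssh}

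From now on, $\sC$ is an arbitrary small site, and $\sA$ is either the category of simplicial sets or $\sS$. We write $Sh_\sA(\sC)$ for the category of $\sA$-valued sheaves, $Sh(\sC)$ for the topos, and $\underline u$ for the sheaf associated with an object $u$. A morphism is {\em injective} if it is injective on sections.

Limits in $\sS$ are level-wise. A sheaf of spectra is therefore the same thing as a sequence of based simplicial sheaves $\sF_k$ with isomorphisms $\sF_k\cong\Omega\sF_{k+1}$. In particular, $Sh_\sS(\sC)$ depends only on the topos, a point left open in \cite[Section 4]{ckp}. Sheafification, and the functors $g^{-1}$, $g_*$ for a morphism of topoi $g$, commute with $\Omega$ and are computed level-wise. We apply $g^{-1}$ to a presheaf by sheafifying it first. The category $Sh_\sA(\sC)$ has all limits and colimits.

A morphism of presheaves of spectra is a {\em local equivalence} if it induces isomorphisms on the sheaves associated with $\pi_m$, $m\in\Z$. For simplicial presheaves we use the definition of Joyal and Jardine \cite{jardine,jbool}. Namely, put $\Pi_nT=\coprod_{x\in T(0)}\pi_n(|T|,x)$. Then $\sF\to\sG$ is a local equivalence if
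$$\pi_0\sF\to\pi_0\sG\quad\text{and}\quad\Pi_n\sF\to\sF(0)\times_{\sG(0)}\Pi_n\sG\quad(n\geq1)$$
become isomorphisms after sheafification. In both cases, local equivalences satisfy the 2/3 axiom, are closed under retracts, and include the section-wise weak equivalences.

\begin{lemma}\label{linv}
The morphism from a presheaf to its sheafification is a local equivalence. Inverse image functors preserve local equivalences, and faithful ones also reflect them.
\end{lemma}

\begin{proof}
Let $\Theta$ be a functor from (based) simplicial sets to sets which preserves filtered colimits. It is canonically a colimit of functors $\Hom(K,?)$ with $K$ finite, and each of those is a finite limit. Hence the sheaf associated with $\Theta\sF$ is unchanged by sheafifying $\sF$, and commutes with inverse images, naturally in $\Theta$. Apply this to $\pi_0$ and $\Pi_n$, or in the case of spectra to $\pi_n$ and the transformations $\pi_n\Omega\to\pi_{n+1}$. A faithful inverse image functor reflects isomorphisms.
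\end{proof}

In particular, when there are enough points, local equivalences are the stalk-wise equivalences used in \cite{ckp}.

Let $\Cyl\sF$ be the sheafification of the section-wise $I\times\sF$, resp.\ $I_+\star\sF$. A {\em strong homotopy} is a morphism $\Cyl\sF\to\sG$. Strong homotopies generate a congruence on $Sh_\sA(\sC)$. We write $[\sF,\sG]$ for the set of classes, and call the morphisms which become invertible in the quotient {\em strong homotopy equivalences}. These are the definitions of \cite{ckp}.

\begin{lemma}\label{lshcyl}
The morphism $\sF\amalg\sF\to\Cyl\sF$ is injective, and the projection $\Cyl\sF\to\sF$ is both a local equivalence and a strong homotopy equivalence. The quotient of $Sh_\sA(\sC)$ by strong homotopy is its localization at the strong homotopy equivalences.
\end{lemma}

\begin{proof}
Sheafification preserves injective morphisms and local equivalences. It also preserves homotopies, since it commutes with the path object ($F_p(I_+,?)$ in the case of spectra), which is given by finite limits. The first claim thus follows from Lemma \ref{lcyl} and its obvious simplicial analogue. A functor inverting $\Cyl\sF\to\sF$ identifies the two ends of the cylinder, which gives the second claim.
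\end{proof}

A morphism of simplicial presheaves $\sF\to\sG$ is a {\em local Kan fibration} if the maps
\begin{equation}\label{ematch}
\Hom(\Delta_n,\sF)\to\Hom(V_{n,i},\sF)\times_{\Hom(V_{n,i},\sG)}\Hom(\Delta_n,\sG)
\end{equation}
become epimorphisms after sheafification. Using $\Delta_n^\circ$ in place of $V_{n,i}$ defines {\em local trivial fibrations}. For spectra we impose these conditions on each level. Both classes are preserved by sheafification and inverse images. A morphism of sheaves is a {\em global fibration} if it has the right lifting property with respect to all injective local equivalences.

For $K\in\sA$ and $u\in\sC$, let $K\otimes u$ be the presheaf $v\mapsto\coprod_{\sC(v,u)}K$. By a {\em horn inclusion} $K\to L$ we mean $V_{n,i}\to\Delta_n$, resp.\ $Sp\,\Fr_kV_{n,i+}\to Sp\,\Fr_k\Delta_{n+}$, and similarly for {\em boundary inclusions}. Given a morphism of sheaves $f:\sF\to\sG$, apply $\omega$ steps of the small object argument in presheaves, using the morphisms $K\otimes u\to L\otimes u$ for all horn inclusions, and then sheafify. We obtain a functorial factorization
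\begin{equation}\label{efact}
\sF\longrightarrow\sE(f)\longrightarrow\sG.
\end{equation}
Before sheafification, the first morphism is a section-wise injective weak equivalence (for spectra, use Lemma \ref{lsp}), and the second is a section-wise Kan fibration. Hence $\sF\to\sE(f)$ is an injective local equivalence, and $\sE(f)\to\sG$ is a local Kan fibration. By construction, $\sF\to\sE(f)$ has the left lifting property with respect to section-wise Kan fibrations of sheaves. Using boundary inclusions instead, we factor $f$ into an injective morphism and a local trivial fibration.

\vspace{3mm}
Now let $\B$ be a complete Boolean algebra, considered as a site in which a family covers its supremum. Every epimorphism in $Sh(\B)$ splits (see \cite{jbool}). Applying this to \eqref{ematch}, we see that for sheaves on $\B$, local Kan fibrations and local trivial fibrations are the same as section-wise ones. We call them simply {\em Kan fibrations} and {\em trivial Kan fibrations}. For simplicial sheaves, the following lemma is known (\cite{jbool}, \cite[Section 10]{rezk}).

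\begin{lemma}\label{lbool}
The following hold in $Sh_\sA(\B)$.
\begin{enumerate}
\item A Kan fibration which is a local equivalence is a trivial Kan fibration.
\item Trivial Kan fibrations have the right lifting property with respect to all injective morphisms.
\item Kan fibrations are global fibrations.
\item Let $\sA=\sS$, let $\sE\to\sD$ and $\sE'\to\sD$ be Kan fibrations, and let $e:\sE\to\sE'$ be a local equivalence over $\sD$. Then every level $e_k$ is a local equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A local Kan fibration of simplicial presheaves which is a local equivalence is a local trivial fibration by \cite[Theorem 1.12]{jardine}. For spectra, let $q$ be the fibration and $\mathscr N$ its fiber over $*$. Take the long exact sequences of the $q_k(b)$, pass to the colimit over $k$, and sheafify. We find that the presheaves $\pi_m\mathscr N$ are locally trivial. Since the $\mathscr N_k(b)$ are Kan complexes, $\pi_n\mathscr N_k=\pi_{n-k}\mathscr N$ is locally trivial for all $n\geq0$ and all $k$.

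A lifting problem for $q_k(b)$ against $\Delta_n^\circ\subset\Delta_n$ is the same as one for $q_{k+1}(b)$ against $\Sigma\Delta^\circ_{n+}\subset\Sigma\Delta_{n+}$. This inclusion attaches a single $(n+1)$-simplex, all of whose vertices are the base point. The only obstruction is therefore an element of $\pi_n\mathscr N_{k+1}(b)$, compatible with restriction. It vanishes on a cover of $b$, so $q_k$ is a local trivial fibration.

(2) By Zorn's lemma, it suffices to extend a lift defined on a subsheaf $\sX\subsetneq\sY$ to a larger subsheaf. Choose $b\in\B$ and a simplex $x$ of (a level of) $\sY(b)$ which is not in $\sX(b)$, of the least possible dimension. As $\sX$ is a sheaf, there is a largest $b'\leq b$ such that $x|_{b'}$ is in $\sX(b')$. Replacing $b$ by the complement of $b'$ in $b$, we may assume that $x|_c$ is not in $\sX(c)$ for any $0\neq c\leq b$. The faces of $x$ are in $\sX(b)$. Attach $x$ to $\sX$ by a pushout of presheaves along $K\otimes b\to L\otimes b$, where $K\to L$ is the appropriate boundary inclusion. By Lemma \ref{lcell} (2), resp.\ the Eilenberg-Zilber lemma, the pushout maps injectively to $\sY$ on sections over every $c\neq0$. Its sheafification is thus a subsheaf of $\sY$ larger than $\sX$, and the lift extends to it.

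(3) Factor an injective local equivalence $f$ as in \eqref{efact}. By (1) and (2), $f$ is a retract of the first factor, which lifts against Kan fibrations.

(4) Factor $(Id,e):\sE\to\sE\times_\sD\sE'$ as in \eqref{efact}, with middle term $\mathscr M$. Both projections from $\mathscr M$, to $\sE$ and to $\sE'$, are Kan fibrations and local equivalences. By (1), they are local equivalences on each level. Hence so are $\sE\to\mathscr M$ and $e$.
\end{proof}

A {\em Boolean cover} of $\sC$ is a morphism of topoi
$$p:Sh(\B)\to Sh(\sC)$$
with $\B$ a complete Boolean algebra and $p^{-1}$ faithful. By Barr's theorem (\cite{barr}, \cite[IX.9]{mm}), every small site has one. If $\sC$ has enough points, we can take for $\B$ the power set of a conservative set of points. Then $p^{-1}$ takes stalks, and $p_*$ forms the product of skyscraper sheaves. We fix a Boolean cover from now on.

The {\em size} $|\sF|$ of a presheaf is the total number of its sections, over all objects, dimensions and levels. The {\em size of the site} is the least infinite cardinal $\kappa$ which is at least the number of morphisms of $\sC$, the cardinality of $\B$, and $|p^{-1}\underline u|$ for all $u\in\sC$.

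\section{Long Godement resolutions}\label{sgod}

A {\em Godement tower} of length $\alpha$ is an inverse system $(\sR^\xi)_{\xi\leq\alpha}$ in $Sh_\sA(\sC)$ such that $\sR^\xi=\lim_{\eta<\xi}\sR^\eta$ for limit ordinals $\xi$, and each $\sR^{\xi+1}\to\sR^\xi$ is a pullback of $p_*q$ for some Kan fibration $q$ in $Sh_\sA(\B)$. We then call $\sR^\alpha\to\sR^0$ a {\em Godement fibration}. If $\sR^0=*$, we call $\sR^\alpha$ a {\em Godement sheaf of length $\alpha$}. By adjunction and Lemmas \ref{linv} and \ref{lbool} (3), Godement fibrations are global fibrations. In particular, they are section-wise Kan fibrations.

Let $f:\sF\to\sG$ be a morphism from a presheaf to a sheaf. A {\em resolving tower} for $f$ is a Godement tower together with compatible morphisms $f^\xi:\sF\to\sR^\xi$, constructed as follows. Start with $\sR^0=\sG$ and $f^0=f$, and take limits at limit ordinals. Given $f^\xi$, choose a factorization
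\begin{equation}\label{estalk}
p^{-1}\sF\xrightarrow{\ e^\xi\ }\sE^\xi\xrightarrow{\ q^\xi\ }p^{-1}\sR^\xi
\end{equation}
of $p^{-1}f^\xi$ into a local equivalence and a Kan fibration, and form the pullback
\begin{equation}\label{estep}
\begin{CD}
\sR^{\xi+1}@>>>p_*\sE^\xi\\
@VVV @VV{p_*q^\xi}V\\
\sR^\xi@>>>p_*p^{-1}\sR^\xi.
\end{CD}
\end{equation}
The components of $f^{\xi+1}$ are $f^\xi$ and the adjoint of $e^\xi$.

If $\sF$ is a sheaf and we always use \eqref{efact} in \eqref{estalk}, we obtain a tower $\sR^\xi(f)$ which is functorial in $f$. We call it the {\em long Godement resolution}, and write $\sR^\xi(\sF)$ when $\sG=*$. In this tower, $f^\xi$ is injective for $\xi\geq1$, because $\sF\to p_*p^{-1}\sF\to p_*\sE^0$ is.

\begin{lemma}\label{ltower}
Consider a resolving tower for $f:\sF\to\sG$.
\begin{enumerate}
\item If $f^\delta$ is a local equivalence, then so is $f^\xi$ for all $\xi\geq\delta$.
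\item If $\sF\to\sF'$ is an injective local equivalence over $\sG$, then the $f^\xi$ extend to $\sF'$ in such a way that the same tower is a resolving tower for $\sF'\to\sG$.
\item For the long Godement resolution, $|\sR^\xi(f)|\leq2^\theta$ whenever $\theta\geq\kappa,|\sF|,|\sG|,|\xi|$. Also $|\sE(f)|\leq2^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction that $\sR^\xi\to\sR^\delta$ has the right lifting property with respect to injective morphisms. This makes it a section-wise trivial Kan fibration, so that $f^\xi$ is a local equivalence. Limit steps are formal. If $f^\xi$ is a local equivalence, then so is $q^\xi$. By Lemma \ref{lbool}, $q^\xi$ has the lifting property, and hence so do $p_*q^\xi$ and its pullback.

(2) Extend the morphism into the top of the tower, which is a global fibration over $\sG$. (Lifting against presheaves is no more general than lifting against sheaves, by Lemma \ref{linv}.) The adjoints of the resulting morphisms $\sF'\to\sR^{\xi+1}\to p_*\sE^\xi$ extend the $e^\xi$, so they are local equivalences.

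(3) Put $\nu=2^\theta$, so that $\nu^\theta=\nu$. We check that every operation involved preserves the bound $\nu$. This is clear for limits of diagrams of size $\leq\theta$. It holds for sheafification, since a section of the plus construction is represented by a sieve and at most $\kappa$ sections. It holds for \eqref{efact}, where at most $\nu$ horns are filled in each step. A sheaf of sets of size $\leq\nu$ is a quotient of a coproduct of at most $\nu$ sheaves $\underline u$, which gives the bound for $p^{-1}$. For $p_*$, use $(p_*\sE)(u)=\Hom(p^{-1}\underline u,\sE)$.
\end{proof}

We first study convergence for simplicial sets. Fix a simplicial presheaf $\sF$, and let $g:\sX\to\sY$ be a morphism of simplicial presheaves under $\sF$. Kan's functor $\Ex$ is applied section-wise. We call $g$ a {\em compression} if the following holds. For every $u\in\sC$, $n\geq0$ and every commutative square
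\begin{equation}\label{esquare}
\begin{CD}
\Delta_n^\circ@>a>>\Ex\sF(u)\\
@VVV @VVV\\
\Delta_n@>b>>\Ex\sX(u),
\end{CD}
\end{equation}
there is a covering sieve of $u$ such that for each $v\to u$ in it, $a|_v$ extends to some $c:\Delta_n\to\Ex\sF(v)$ whose image in $\Ex\sY(v)$ is homotopic to $gb|_v$ relative to $\Delta_n^\circ$.

Composing a compression on either side with a morphism under $\sF$ gives a compression. The main theorem of \cite{di} says that a morphism of locally fibrant simplicial presheaves is a local equivalence if and only if it has local liftings, up to relative homotopy, against all $\Delta_n^\circ\subset\Delta_n$. In our terms:
\begin{equation}\label{edi}
\parbox{4.2in}{$\sF\to\sX$ is a local equivalence if and only if the identity of $\sX$ is a compression.}
\end{equation}

\begin{lemma}\label{lcomp}
(1) In a resolving tower of simplicial sheaves, each $\sR^{\xi+1}\to\sR^\xi$ is a compression.

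(2) If $\sX^0\to\sX^1\to\cdots$ is a sequence of compressions, then $\sF\to\colim_i\sX^i$ is a local equivalence.

(3) If $g:\sX\to\sY$ is a compression and $\mu\geq\kappa,|\sX|$, then $g$ factors through a compression $\sX\to\sX'$, where $\sX'\subseteq\sY$ and $|\sX'|\leq\mu$.
\end{lemma}

\begin{proof}
(1) Consider the presheaf of squares $(a,b)$ as in \eqref{esquare}, and the presheaf of such squares equipped with an extension $c$ and a homotopy. To be a compression means that for each $n$, the projection from the second to the first sheafifies to an epimorphism. Both presheaves are built from $\sF$, $\sX$, $\sY$ by finite limits and sequential colimits. As $p^{-1}$ commutes with these and reflects epimorphisms, $g$ is a compression if $p^{-1}g$ is one under $p^{-1}\sF$. By adjunction in \eqref{estep}, the morphism $p^{-1}\sR^{\xi+1}\to p^{-1}\sR^\xi$ factors under $p^{-1}\sF$ through $\sE^\xi$. The identity of $\sE^\xi$ is a compression by \eqref{edi}.

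(2) A square \eqref{esquare} for the colimit comes from some $\sX^i$, and is locally solved in $\sX^{i+1}$. Apply \eqref{edi}.

(3) There are at most $\mu$ squares \eqref{esquare}. For each of them, choose a sieve, and a homotopy for each of its at most $\kappa$ members. Each homotopy involves only finitely many simplices of $\sY$. Let $\sX'$ be the subpresheaf generated by all these simplices and the image of $g$.
\end{proof}

The compressions in a resolving tower go from higher ordinals to lower ones, so they do not contain a sequence to which Lemma \ref{lcomp} (2) applies. The next lemma is the key step: it produces such a sequence by counting.

\begin{lemma}\label{lrank}
Consider a resolving tower of simplicial sheaves, an ordinal $\xi$, and a cardinal $\mu\geq\kappa,|\sF|,|\sR^\xi|$. Suppose that the tower has length at least $\beta=\xi+(2^\mu)^+$. If $\sX\to\sR^\beta$ is a morphism of simplicial presheaves under $\sF$ with $|\sX|\leq\mu$, then the composite $\sX\to\sR^\xi$ factors, under $\sF$, through a presheaf $\sW$ for which $\sF\to\sW$ is a local equivalence.
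\end{lemma}

\begin{proof}
Let $T_0$ be the set of isomorphism classes of factorizations $\sF\to\sX\to\sR^\xi$ of $f^\xi$ with $|\sX|\leq\mu$. It has at most $2^\mu$ elements. Let $T_{\eta+1}\subseteq T_0$ consist of those $\sX$ which have a compression $\sX\to\sX'$ over $\sR^\xi$ with $\sX'\in T_\eta$. At limit ordinals, take intersections. By induction, the sets $T_\eta$ decrease. Hence $T_\zeta=T_{\zeta+1}$ for some $\zeta<(2^\mu)^+$.

We claim that if $\sX\in T_0$ and $\sX\to\sR^\xi$ lifts under $\sF$ to $\sR^{\xi+\eta}$, then $\sX\in T_\eta$. We use induction on $\eta$, in which only the successor step needs proof. Given a lift to $\sR^{\xi+\eta+1}$, the composite $\sX\to\sR^{\xi+\eta}$ is a compression by Lemma \ref{lcomp} (1). By Lemma \ref{lcomp} (3), it factors through a compression $\sX\to\sX'$ with $\sX'\subseteq\sR^{\xi+\eta}$ of size $\leq\mu$. By the induction hypothesis $\sX'\in T_\eta$, so $\sX\in T_{\eta+1}$.

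The presheaf $\sX$ in the statement therefore lies in $T_\zeta$. Since $T_\zeta=T_{\zeta+1}$, every member of $T_\zeta$ has a compression over $\sR^\xi$ to a member of $T_\zeta$. We thus get an infinite sequence of compressions over $\sR^\xi$ starting with $\sX$. Let $\sW$ be its colimit, and apply Lemma \ref{lcomp} (2).
\end{proof}

Recall that a cardinal $\lambda$ is a {\em strong limit} if $\theta<\lambda$ implies $2^\theta<\lambda$. Above every infinite $\theta$ there is one, namely $\beth_\omega(\theta)=\sup(\theta,2^\theta,2^{2^\theta},\dots)$.

\begin{proposition}\label{pconv}
Let $\lambda>\kappa$ be a strong limit cardinal, and let $(\sR^\xi)_{\xi\leq\lambda}$ be a resolving tower of simplicial sheaves for $f:\sF\to\sG$. Suppose that $|\sF|<\lambda$, and that $|\sR^\xi|<\lambda$ for all $\xi<\lambda$. Then $f^\lambda$ is a local equivalence.
\end{proposition}

\begin{proof}
We use two facts from \cite[Section 2]{jardine}. Simplicial presheaves form a simplicial model category with injective morphisms as cofibrations and local equivalences as weak equivalences. Its fibrations are detected by lifting against the trivial cofibrations whose target has size at most $(2^\kappa)^+$. Put $\theta=\max((2^\kappa)^+,|\sF|,|\sG|)$. The small object argument with $\theta^+$ steps then factors $f$ into a trivial cofibration and a fibration, through a presheaf of size at most $2^\theta<\lambda$. By Lemma \ref{ltower} (2), we may therefore assume that $f$ is a fibration.

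Put $\xi_0=0$ and $\xi_{i+1}=\xi_i+(2^{\mu_i})^+$, where $\mu_i=\max(\kappa,|\sF|,|\sR^{\xi_i}|)$. All the $\xi_i$ are less than $\lambda$, so $\delta=\sup_i\xi_i\leq\lambda$. By Lemma \ref{ltower} (1), it suffices to prove that $\sF(u)\to\sR^\delta(u)$ is a weak equivalence for each $u\in\sC$. Both sides are Kan fibrations over $\sG(u)$, so we may compare their fibers over a vertex $y$ of $\sG(u)$. Let $K$ and $L_i$ be the fibers of $\sF(u)$ and $\sR^{\xi_i}(u)$. These are Kan complexes, and the $L_i$ form a tower of Kan fibrations. We must show that $K\to\lim_iL_i$ is a weak equivalence. We claim:
\begin{equation}\label{eclaim}
\parbox{4.2in}{Given compatible maps $a:\Delta_n^\circ\to K$ and $b:\Delta_n\to L_{i+1}$, there is an extension $c:\Delta_n\to K$ of $a$ such that the images of $b$ and $c$ in $L_i$ are homotopic relative to $\Delta_n^\circ$.}
\end{equation}

Let $\sX$ be obtained by attaching $\Delta_n\otimes u$ to $\sF$ along $a$. Then $b$ gives $\sX\to\sR^{\xi_{i+1}}$. By Lemma \ref{lrank}, the composite to $\sR^{\xi_i}$ factors as
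$$\sX\longrightarrow\sW\xrightarrow{\ w\ }\sR^{\xi_i},$$
with $\sF\to\sW$ a local equivalence. We may assume that $\sF\to\sW$ is injective: factor it into a cofibration and a trivial fibration, and lift $\sX\to\sW$ under $\sF$ through the latter. Since $f$ is a fibration, there is a retraction $r:\sW\to\sF$ over $\sG$. The inclusion
$$\sW\times\{0,1\}\cup\sF\times I\subseteq\sW\times I$$
is a trivial cofibration, and $\sR^{\xi_i}\to\sG$ is a fibration. Hence $w$ is homotopic to $f^{\xi_i}r$, relative to $\sF$ and over $\sG$. Restricting $r$ and this homotopy to the attached simplex proves \eqref{eclaim}.

If $K$ is empty, then \eqref{eclaim} with $n=0$ shows that $L_1$ is empty. Otherwise, for any vertex $x$ of $K$ and any $n\geq0$, it shows that $\pi_n(K,x)\to\pi_n(L_{i+1},x)$ is injective, and that $\pi_n(L_{i+1},x)$ and $\pi_n(K,x)$ have the same image in $\pi_n(L_i,x)$. So the tower $\pi_n(L_i,x)$ is Mittag-Leffler, with limit $\pi_n(K,x)$. We conclude by the Milnor exact sequences \cite[IX.3.1]{bk}
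$$*\to{\lim_i}^1\pi_{n+1}(L_i,x)\to\pi_n(\lim_iL_i,x)\to\lim_i\pi_n(L_i,x)\to*,$$
in which the first term is trivial. For $n=0$, note that every element of $\lim_i\pi_0L_i$ comes from a vertex $x$ of $K$, so these sequences account for all fibers of $\pi_0\lim_iL_i\to\lim_i\pi_0L_i$.
\end{proof}

\begin{theorem}\label{tconv}
Let $\sC$ be a small site with a Boolean cover, and let $f:\sF\to\sG$ be a morphism of simplicial sheaves or of sheaves of combinatorial spectra. Let $\lambda$ be a strong limit cardinal greater than the sizes of the site, of $\sF$ and of $\sG$. Then
$$\sF\longrightarrow\sR^\lambda(f)\longrightarrow\sG$$
is a factorization of $f$ into an injective local equivalence and a Godement fibration.
\end{theorem}

\begin{proof}
It remains to prove that $f^\lambda$ is a local equivalence. By Lemma \ref{ltower} (3), $|\sR^\xi(f)|<\lambda$ for $\xi<\lambda$. The simplicial case is therefore Proposition \ref{pconv}.

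For spectra, put $\sF'=\sE(f)$. By Lemma \ref{ltower}, $|\sF'|<\lambda$, and our tower is also a resolving tower for the local Kan fibration $\sF'\to\sG$. Both $p^{-1}\sF'$ and $\sE^\xi$ are Kan fibrations over $p^{-1}\sG$. By Lemma \ref{lbool} (4), the morphisms $p^{-1}\sF'\to\sE^\xi$ are local equivalences on each level. Since limits, $p^{-1}$ and $p_*$ are computed level-wise, the $k$-th level of the tower is a resolving tower for $\sF'_k\to\sG_k$. By Proposition \ref{pconv}, $\sF'\to\sR^\lambda(f)$ is a local equivalence on each level, and hence a local equivalence. So is $\sF\to\sF'$.
\end{proof}

\begin{corollary}\label{cmodel}
Injective morphisms, local equivalences and global fibrations form a Quillen model structure on $Sh_\sA(\sC)$. The global fibrations are precisely the retracts of Godement fibrations.
\end{corollary}

\begin{proof}
Theorem \ref{tconv} gives one factorization and, by the retract argument, the last statement. For the other factorization of $f:\sF\to\sG$, use the variant of \eqref{efact} with boundary inclusions to embed $p^{-1}\sF$ in a sheaf $\mathscr T$ such that $\mathscr T\to*$ is a trivial Kan fibration. Consider
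$$\sF\longrightarrow\sG\times p_*\mathscr T\longrightarrow\sG.$$
The first morphism is injective. The second has the right lifting property with respect to injective morphisms by Lemma \ref{lbool} (2), so it is a global fibration and a section-wise weak equivalence. If $f$ is a global fibration and a local equivalence, then the first morphism is an injective local equivalence, and so $f$ is a retract of the second. This proves the lifting axiom which does not hold by definition. The remaining axioms are clear.
\end{proof}

\begin{theorem}\label{tce}
For every small site $\sC$, the category of sheaves of combinatorial spectra on $\sC$ and the category of simplicial sheaves on $\sC$ are right Cartan-Eilenberg with respect to strong homotopy equivalences, local equivalences and Godement sheaves.
\end{theorem}

\begin{proof}
By Lemma \ref{lshcyl}, the strong homotopy category exists and has morphism sets $[\sF,\sG]$. In the model structure of Corollary \ref{cmodel}, every object is cofibrant, and by the same lemma $\Cyl\sF$ is a cylinder object for $\sF$. Hence strong homotopy equivalences become invertible in the homotopy category of the model structure (the {\em weak homotopy category}), and so they are local equivalences.

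A Godement sheaf $\sR$ is fibrant. Morphisms from a cofibrant to a fibrant object in the homotopy category of a model category are homotopy classes with respect to any one cylinder object \cite[Section 1.2]{hovey}. Thus $[\sF,\sR]$ is the set of morphisms in the weak homotopy category, and $\sR$ is local. Finally, by Theorem \ref{tconv}, every $\sF$ has a local equivalence to the Godement sheaf $\sR^\lambda(\sF)$ for suitable $\lambda$.
\end{proof}

\noindent
{\bf Remark:}
For any morphism of topoi $g$, the functor $g_*$ commutes with path objects, and so preserves strong homotopy. It therefore has a right derived functor, given by $Rg_*\sF=g_*\sR^\lambda(\sF)$ with $\lambda$ as in Theorem \ref{tconv}. Since $g_*$ preserves global fibrations by Lemma \ref{linv}, we also have $R(hg)_*\cong Rh_*Rg_*$.

\section{Comparison with the cosimplicial resolution}\label{scos}

We now show that long towers cannot be avoided. Fix an infinite ordinal $\alpha$. Let $\Lambda$ be the set of non-empty finite subsets of $\alpha$, and let $G$ be the profinite group $(\Z/2)^\Lambda$. Let $\sC_\alpha$ be a skeleton of the category of finite continuous $G$-sets, with jointly surjective families as coverings. Its topos is the category of discrete $G$-sets. We take for $p$ the point whose stalk functor forgets the action. The site has size $|\alpha|$. It satisfies (A1), (A2) and (A3) of \cite{ckp}: the point is conservative, the topology is subcanonical, subsheaves of representable sheaves are representable, and every element of a discrete $G$-set lies in a finite orbit.

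Write $\Cone\sX$ for the pushout of $*\leftarrow\sX\times\{1\}\to\sX\times I$. The following is a transfinite form of the familiar ghost lemma (compare \cite{christensen}).

\begin{lemma}\label{lnull}
Let $(\sX^\xi)_{\xi\leq\alpha}$ be an inverse system of simplicial sheaves on $\sC_\alpha$ such that each map of stalks $p^{-1}\sX^{\xi+1}\to p^{-1}\sX^\xi$ factors through a contractible simplicial set. Let $\sR^\alpha$ be a Godement sheaf of length $\alpha$. Then for every $\phi:\sX^0\to\sR^\alpha$, the composite $\sX^\alpha\to\sX^0\to\sR^\alpha$ extends to $\Cone\sX^\alpha$.
\end{lemma}

\begin{proof}
Through $\phi$, each $\sX^\xi$ maps to each stage of the tower of $\sR^\alpha$. We construct extensions $H^\xi:\Cone\sX^\xi\to\sR^\xi$ which form a morphism of inverse systems. They are determined for $\xi=0$ and at limit ordinals. Given $H^\xi$, we have a commutative square
$$\begin{CD}
\sX^\xi@>>>\sR^{\xi+1}\\
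@VVV @VVV\\
\Cone\sX^\xi@>{H^\xi}>>\sR^\xi,
\end{CD}$$
and we need a lift after restricting to $\sX^{\xi+1}\subset\Cone\sX^{\xi+1}$. The right column is a pullback of $p_*q$ for a Kan fibration $q$. So it suffices to solve the adjoint problem against $q$, on stalks. There, the restriction factors through $T\subset\Cone T$ for a contractible $T$. This inclusion is anodyne, so the lift exists.
\end{proof}

We construct such a system by the Koszul duality of Bernstein, Gelfand and Gelfand \cite{bgg}. All vector spaces are over $\mathbb F_2$. Let $S=\mathbb F_2[x_s\mid s\in\Lambda]$, graded by $\deg x_s=1$. Let $g_s\in G$ be the generator of the $s$-th factor, and put $t_s=1+g_s$. The $t_s$ commute and have square zero, and each element of a discrete $G$-module is killed by almost all of them. Let $\mathcal O$ be the discrete $G$-module of locally constant functions $G\to\mathbb F_2$. For a graded $S$-module $M$, define a cochain complex of discrete $G$-modules by
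$$C(M)=\mathcal O\otimes M,\qquad\partial=\sum_st_s\otimes x_s.$$
Let $z_s$ denote multiplication by the $s$-th coordinate function on $\mathcal O$. Then $t_sz_s+z_st_s=g_s$, and $z_s$ commutes with $t_{s'}$ for $s'\neq s$. Therefore
\begin{equation}\label{ekoszul}
\partial\circ z_sg_s+z_sg_s\circ\partial=x_s,
\end{equation}
so multiplication by $x_s$ is null-homotopic when the action of $G$ is forgotten.

For $\xi\leq\alpha$, a {\em $\xi$-chain} is a possibly empty sequence of elements of $\Lambda$ satisfying
$$s_1\subset s_2\subset\dots\subset s_d,\qquad\min s_1>\min s_2>\dots>\min s_d\geq\xi.$$
Let $M_\xi$ be the $S$-submodule of the ring of Laurent polynomials in the $x_s$ generated by the monomials $(x_{s_1}\cdots x_{s_d})^{-1}$, for all $\xi$-chains. These modules decrease with $\xi$, and $M_\alpha=S$. Each $C(M_\xi)$ contains the $G$-invariant $0$-cocycle $e=1\otimes1$.

\begin{lemma}\label{lalg}
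(1) For $\xi<\alpha$, the inclusion $C(M_{\xi+1})\to C(M_\xi)$ is zero on cohomology.

(2) The morphism $e:\mathbb F_2\to C(M_0)$ is non-zero in the unbounded derived category of discrete $G$-modules over $\mathbb F_2$.
\end{lemma}

\begin{proof}
(1) A cocycle $c$ of $C(M_{\xi+1})$ can be written using the generators of finitely many $(\xi+1)$-chains. Let $s$ be the union of $\{\xi\}$ and all members of these chains. Appending $s$ to any of them gives a $\xi$-chain. Hence $c=x_sc'$ with $c'\in C(M_\xi)$. As multiplication by $x_s$ is injective, $c'$ is a cocycle. By \eqref{ekoszul}, $c$ is a coboundary in $C(M_\xi)$.

(2) Suppose that $e$ is zero in the derived category. Then it factors, up to equivariant chain homotopy, through an acyclic complex $(N,d)$ of discrete $G$-modules. The invariant elements of $C(M_0)$ are the elements $1\otimes m$, which are killed by $\partial$, so the factorization is strict. We thus have an equivariant chain map $\phi:N\to C(M_0)$ and an invariant cocycle $n_0\in N$ with $\phi(n_0)=e$.

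On $S\otimes N$, consider the commuting operators $d=1\otimes d$ and $D=\sum_sx_s\otimes t_s$. We have $D^2=0$. Let $\epsilon:C(M_0)\to M_0$ be evaluation at the unit of $G$, and define
$$\psi:S\otimes N\to M_0,\qquad\psi(h\otimes n)=h\,\epsilon\phi(n).$$
Since $\phi$ is an equivariant chain map, $\psi d=\psi D$.

We construct finite sets $\Lambda_1,\Lambda_2,\ldots\subset\Lambda$ and elements $y_j\in U_j\otimes N$ with
$$dy_j=Dy_j=0,\qquad\psi(y_j)=1,$$
where $U_j\subset S$ is spanned by the products $x_{s_1}\cdots x_{s_j}$ with $s_l\in\Lambda_l$. Start with $y_0=1\otimes n_0$. Given $y_j$, acyclicity of $N$ gives $w\in U_j\otimes N$ with $dw=y_j$. Let $\Lambda_{j+1}$ be the finite set of those $s$ with $t_sw\neq0$, and put $y_{j+1}=Dw$. Then $dy_{j+1}=Dy_j=0$, $Dy_{j+1}=0$, and $\psi(y_{j+1})=\psi(dw)=1$.

It follows that $1\in U_jM_0$ for all $j$. Since $M_0$ is spanned by Laurent monomials, there are for every $j$ elements $s_l\in\Lambda_l$, $l\leq j$, with $(x_{s_1}\cdots x_{s_j})^{-1}\in M_0$. This condition passes to initial segments. By K\"onig's lemma, there is an infinite sequence $s_1,s_2,\dots$ satisfying it for all $j$. The condition says that $s_1,\dots,s_j$ are distinct members of one $0$-chain. So we have infinitely many finite sets, totally ordered by inclusion, in which a larger set has a strictly smaller minimum. Listing them by cardinality gives an infinite decreasing sequence of ordinals, which is a contradiction.
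\end{proof}

\begin{theorem}\label{tsharp}
For every infinite ordinal $\alpha$, there is a simplicial sheaf on $\sC_\alpha$ of size $|\alpha|$ which is not a retract, in the weak homotopy category, of any Godement sheaf of length $\leq\alpha$. There is also a sheaf of combinatorial spectra with these properties.
\end{theorem}

\begin{proof}
A tower can be prolonged by identities, so it suffices to consider length $\alpha$. Let $\sX^\xi$ be the simplicial discrete $G$-module associated by the Dold-Kan correspondence with the truncation $\tau^{\leq0}C(M_\xi)$. It has size $|\alpha|$. A map of complexes of vector spaces which is zero on cohomology is null-homotopic, and so factors through the cone on its source. By Lemma \ref{lalg} (1), the system $(\sX^\xi)$ therefore satisfies the hypothesis of Lemma \ref{lnull}.

Suppose that $\sX^0$ is a retract of a Godement sheaf $\sR^\alpha$ in the weak homotopy category. As $\sR^\alpha$ is fibrant, the inclusion is represented by a morphism $\phi:\sX^0\to\sR^\alpha$. The global vertices $0,e:*\to\sX^0$ come from $\sX^\alpha$. By Lemma \ref{lnull}, their images under $\phi$ are equal in the weak homotopy category, and hence so are $0$ and $e$. Normalized chains with coefficients in $\mathbb F_2$ give a functor from the weak homotopy category to the derived category of discrete $G$-modules. Apply it, and compose with the chain map to $C(M_0)$ induced by the linear extension $\mathbb F_2[\sX^0]\to\sX^0$ of the identity. We find that $e:\mathbb F_2\to C(M_0)$ is zero in the derived category, contrary to Lemma \ref{lalg} (2).

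For spectra, let $\sY_k$ correspond to $\tau^{\leq0}(C(M_0)[k])$, where normalized chains are formed as $\bigcap_{i\geq1}\ker d_i$ with differential $d_0$. With this convention, the definition of $\Omega$ gives $\Omega\sY_{k+1}\cong\sY_k$. So $\sY$ is a sheaf of Kan fibrant spectra with $\sY_0=\sX^0$. By Lemma \ref{lbool} (4), applied on stalks, the functor $\sF\mapsto\sE(\sF\to*)_0$ preserves local equivalences, and it is equivalent to $\sF\mapsto\sF_0$ on locally Kan fibrant sheaves. The $0$-th level of a Godement sheaf of spectra is a simplicial Godement sheaf of the same length. A retraction for $\sY$ would thus give one for $\sX^0$.
\end{proof}

\begin{corollary}\label{csharp}
(1) An uncountable strong limit cardinal $\lambda$ is the least ordinal $\alpha$ such that $\sF\to\sR^\alpha(\sF)$ is a local equivalence for all sites and sheaves of size $<\lambda$.

(2) On the countable site $\sC_\omega$, which satisfies (A1), (A2) and (A3), there are a simplicial sheaf and a sheaf of combinatorial spectra which are not locally equivalent to the homotopy limit of the cosimplicial Godement resolution of any stalk-wise Kan fibrant sheaf.
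\end{corollary}

\begin{proof}
Part (1) follows from Theorems \ref{tconv} and \ref{tsharp}. For (2), the cosimplicial Godement resolution of a stalk-wise Kan fibrant simplicial sheaf $\sF$ has terms $(p_*p^{-1})^{n+1}\sF=p_*T^n$, with $T^n$ a Kan complex. Its homotopy limit is computed by the realization of \cite[Section 3]{ckp}, which uses only the cofaces. This is the limit of a tower starting with $*$ whose steps are pullbacks of $p_*$ of the Kan fibrations $(T^n)^{\Delta_n}\to(T^n)^{\Delta_n^\circ}$. It is therefore a Godement sheaf of length $\omega$, and is not equivalent to $\sX^0$. For spectra, use $\sY$ and pass to the $0$-th level, which commutes with $p_*p^{-1}$ and with homotopy limits of Kan fibrant spectra.
\end{proof}

\noindent
{\bf Comment:}
Corollary \ref{csharp} (1) determines the length exactly when the size of the data is bounded strictly by a strong limit cardinal. For data of size at most a given infinite cardinal $\theta$, our results place the least sufficient length between $\theta^+$ and $\beth_\omega(\theta)$, and we do not determine it. Nor do we know whether, on a fixed site, one length suffices for sheaves of all sizes.

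\end{document}
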